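\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\law}{law}

\begin{document}

\title{Hyperfiniteness and local statistics: sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Schramm, Lov\'asz and Elek, hyperfiniteness is determined by
local statistics. We find the exact constant lost in this principle, and the
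order of the radius it needs. If a graphing falls into components of size at
most $k$ after deleting an $x$-fraction of its edges, then any fraction larger
than $2x/(1+x)$ suffices for every graphing with the same statistics. The
previous bound was $O(x\log(1/x))$. The new bound is best possible for
$x=1/2,1/3,\dots$, even if arbitrarily large components are allowed. We prove
Elek's Equipartition Theorem and the Newman--Sohler theorem with the same optimal
loss, with linear dependence on the statistical distance, and using only
balls of radius $O(\log k)$. This order of the radius is optimal as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Graphs, graphings and separation}
We mostly follow the notation of Elek \cite{Elek}. All graphs are simple and have
degrees at most $d$, where $d\geq 3$. Logarithms are natural and
$[m]=\{1,\dots,m\}$. A {\it graphing} $\cG$ is a Borel graph on a standard Borel
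probability space $(X,\mu)$ that satisfies the Mass Transport Principle:
$$\int_X\sum_y F(x,y)\,d\mu(x)=\int_X\sum_x F(x,y)\,d\mu(y)$$
for each Borel function $F\geq 0$ on the pairs lying in a common component. We
allow atoms, so a finite graph with the uniform measure is a graphing. A Borel set
of edges $Z$ has measure $\mu_E(Z)=\frac12\int\deg_Z\,d\mu$. We write
$e(\cG)=\mu_E(E(\cG))\leq d/2$.

Let $B_r(v)$ be the rooted graph induced on the ball of radius $r$ around $v$, and
let $p(\cG,\alpha)$ be the probability that $B_r(v)$ has isomorphism type
$\alpha$. Set
$$\rho_r(\cG,\cH):=\frac12\sum_\alpha|p(\cG,\alpha)-p(\cH,\alpha)|\,.$$
Two graphings are {\it weakly equivalent} if $\rho_r(\cG,\cH)=0$ for all $r$. A
graph sequence $\{G_n\}$ {\it converges} to $\cG$ if $\rho_r(G_n,\cG)\to0$ for all
$r$.

As in \cite{Lov2}, let $\sep_k(\cG)$ be the infimum of $\mu_E(Z)$ over the Borel
edge sets $Z$ for which every component of $\cG\setminus Z$ has at most $k$
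vertices. A graphing is {\it hyperfinite} if $\sep_k(\cG)\to 0$ as $k\to\infty$. A
family of finite graphs is hyperfinite if this holds uniformly in the family. Our
bounds are expressed by
$$\varphi(x):=\frac{2x}{1+x}\,,\qquad
\Phi_k(\cG):=e(\cG)\,\varphi\Big(\frac{\sep_k(\cG)}{e(\cG)}\Big)
\leq 2\sep_k(\cG)\,,$$
with $\Phi_k(\cG)=0$ when $e(\cG)=0$.

\subsection{Schramm's theorem with the best constant}
Theorem 1 of \cite{Elek}, which goes back to Schramm \cite{Schramm}, says that
hyperfiniteness passes from a convergent sequence to its limit and back. Our first
result measures what is lost on the way.

\begin{theorem}\label{main}
Let $k\geq 2$. If $\{G_n\}$ converges to the graphing $\cG$, then
$$\limsup_{n\to\infty}\sep_k(G_n)\leq\Phi_k(\cG)\qquad\mbox{and}\qquad
\sep_k(\cG)\leq\liminf_{n\to\infty}\Phi_k(G_n)\,.$$
If $\cG$ and $\cH$ are weakly equivalent, then
$\sep_k(\cH)\leq\Phi_k(\cG)\leq2\sep_k(\cG)$.
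\end{theorem}

Letting $k\to\infty$ gives Theorems 1 and 2 of \cite{Elek}. The earlier
quantitative versions are due to Schramm \cite{Schramm}, to Benjamini, Schramm and
Shapira \cite{BSS} and to Lov\'asz \cite{Lov1,Lov2}. Each of them turns
$\sep_k(\cG)=\e$ into a bound of order $\e\log(d/\e)$. Theorem \ref{sharp} below
shows that our constant $2$ cannot be lowered.

\subsection{Effective equipartitions}
Theorem \ref{main} follows from an inequality that involves balls of a single,
small radius. Let $C$ be a sufficiently large absolute constant. Given $k\geq2$ and
$0<\delta<1$, we call a pair of integers $(r,K)$ {\it admissible} if one of the
following holds.
\begin{itemize}
\item[(a)] $r\geq C\delta^{-3}(\log k)^2\log d$ and $K\geq k$.
\item[(b)] $r\geq C\delta^{-2}\log k\,\log d$ and $K\geq k^{C\delta^{-1}\log d}$.
\end{itemize}
For a finite connected graph $T$, let $c^{\cG}_T$ be the measure of the set of
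vertices whose component in $\cG$ is isomorphic to $T$. We say that a graphing is
{\it $n$-large} if it is atomless, or it is a finite graph on at least $n$
vertices.

\begin{theorem}\label{equi}
Let $(r,K)$ be admissible for $k$ and $\delta$. For arbitrary graphings $\cG$ and
$\cH$ put
$$\rho=\rho_r(\cG,\cH)\,,\qquad b=\Phi_k(\cG)+\delta d+\rho d/2\,.$$
\begin{enumerate}
\item We have $\sep_K(\cH)\leq b$.
\item For each $\gamma>0$ there is $n_0=n_0(d,k,\delta,\gamma)$ with the following
property. If $\cG$ and $\cH$ are $n_0$-large, then we can delete an edge set of
measure at most $b+\gamma$ from each of them, so that the remaining graphings
$\cG'$, $\cH'$ have components of size at most $K$ and
$$\sum_T|c_T^{\cG'}-c_T^{\cH'}|\leq2\rho+\gamma\,.$$
\end{enumerate}
\end{theorem}

The second part is a quantitative form of the Equipartition Theorem
\cite[Theorem 4]{Elek}, whose proof uses compactness and gives no bound on the
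radius. For statements like the first part, \cite{BSS} gives a radius exponential
in $k$.

Let $d_{strong}(\cG,\cH)$ be the infimum of
$\mu_E(\tau^{-1}E(\cH)\triangle E(\cG))$ over the measure preserving bijections
$\tau$ between the vertex spaces (modulo null sets). For two graphs on $n$ vertices
this is the edit distance divided by $n$.

\begin{theorem}\label{edit}
Let $k\geq2$, $0<\delta<1$ and $r\geq C\delta^{-2}\log k\,\log d$. Suppose that
$\cG$ and $\cH$ are both atomless, or both are finite graphs on
$n\geq n_1(d,k,\delta)$ vertices. Then
$$d_{strong}(\cG,\cH)\leq2\Phi_k(\cG)+3\delta d+2d\rho_r(\cG,\cH)\,.$$
\end{theorem}

For finite graphs this sharpens the theorem of Newman and Sohler \cite{NS}, see
also \cite[Theorem 5]{Elek}. For atomless graphings it contains
\cite[Theorem 3]{Elek}, by which weakly equivalent hyperfinite graphings have
$d_{strong}=0$.

\subsection{A universal oracle}
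All the results above come from one local algorithm. An {\it $(r,K)$-oracle} is an
isomorphism invariant Borel rule that takes a graph with vertex labels from $[0,1]$
and deletes some of its edges, in such a way that
\begin{itemize}
\item the remaining components have at most $K$ vertices,
\item the remaining component of a vertex $v$ lies in $B_r(v)$ and is determined by
the labelled ball $B_r(v)$.
\end{itemize}
Let $s_\alpha$ be half the expected number of deleted edges at the root of an
$r$-ball $\alpha$, when the labels are independent and uniform. The {\it loss} of
the oracle on $\cG$ is $\bar s(\cG):=\sum_\alpha p(\cG,\alpha)s_\alpha$.

\begin{theorem}\label{oracle}
If $(r,K)$ is admissible for $k$ and $\delta$, then there is an $(r,K)$-oracle such
that $\bar s(\cG)\leq\Phi_k(\cG)+\delta d$ for every graphing $\cG$.
\end{theorem}

In case (b) the oracle inspects $k^{O(\delta^{-2}\log^2d)}$ vertices, which is
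polynomial in $k$. The partition oracle of Hassidim, Kelner, Nguyen and Onak
\cite{HKNO} for general hyperfinite graphs has a query bound doubly exponential in
$k$. We make no claim about running time. For minor-closed classes the oracle of
Kumar, Seshadhri and Stolman \cite{KSS} is more efficient than ours.

The proof uses Schramm's idea of conditioning a good partition on the type of a
ball, and the fractional covers of Lov\'asz \cite{Lov2}. We round such covers by
the method of Kleinberg and Tardos \cite{KT}. That method was already used by
Gupta, Lee, Li, Manurangsi and W{\l}odarczyk \cite{GLLMW} to approximate $\sep_k$
of a given finite graph within a factor $2+\e$, and the function $\varphi$ is
familiar from correlated sampling \cite{BGHKRS}. The new step is the construction
of nearly optimal covers from small balls. For this we average the conditional
probabilities over many radii and recognize the error as a martingale transform.

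\subsection{Optimality}
It is known that $\sep_k$, for a fixed $k$, is not an invariant of weak equivalence
\cite[Example 21.12]{Lov1}. We show that the whole loss allowed by our theorems
does occur, and that larger components do not help.

\begin{theorem}\label{sharp}
Let $\eta>0$.
\begin{enumerate}
\item Let $m\geq2$ and $y=\varphi(1/m)-\eta$. For some $q$ and $k$ there are
$2q$-regular graphings $\cG,\cH$ and $2q$-regular finite graphs $G_n,H_n$ with
$|V(G_n)|=|V(H_n)|\geq n$ such that, for every $n$, all four have the same
statistics of $n$-balls and
$$\sep_k(\cG),\ \sep_k(G_n)\leq\frac qm\,,\qquad
\sep_n(\cH),\ \sep_n(H_n)\geq yq\,,\qquad d_{strong}(G_n,H_n)\geq2yq\,.$$
\item There are weakly equivalent $3$-regular graphings $\cG,\cH$ and an integer
$k$ such that $0<\sep_k(\cG)<\eta$ and $\sep_K(\cH)\geq(2-\eta)\sep_k(\cG)$ for
all $K$.
\item Let $r\geq1$ and $k=2^{2r+3}$. There are arbitrarily large $3$-regular graphs
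$G,H$ of equal size with $\sep_k(G)=0$, $\rho_r(G,H)=0$ and
$d_{strong}(G,H)\geq1$.
\end{enumerate}
\end{theorem}

A $2q$-regular graphing has $e(\cG)=q$. So by (1), the function $\varphi$ cannot be
replaced in any of Theorems \ref{main}--\ref{oracle} by an increasing function,
independent of $d$, that is smaller at some point $1/m$. By (2), the factor $2$ is
needed already for $d=3$. By (3), the radius in Theorem \ref{edit} has the right
order in $k$ for each fixed $\delta<1/9$. We do not know whether $\varphi$ is
optimal between the points $1/m$, or whether the square of $\log k$ is needed in
(a). We do not claim that the powers of $\delta$ are optimal.

\section{Conditioning on balls}

\subsection{Interlaced filtrations}
The balls around two nearby vertices reveal almost the same information. The next
lemma turns this into an estimate. We call two filtrations $\{\cA_j\}$ and
$\{\cB_j\}$ {\it $t$-interlaced} if $\cA_j\subseteq\cB_{j+t}$ and
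$\cB_j\subseteq\cA_{j+t}$ for all $j$.

\begin{lemma}\label{inter}
Let $a>0$, $\Lambda\geq2$, and let $(\Omega,M)$ be a measure space with
$M(\Omega)\leq a\exp(\Lambda)$. Let $f:\Omega\to[0,1]$ satisfy $\int f\,dM\leq a$.
If $\{\cA_j\}$, $\{\cB_j\}$ are $t$-interlaced, $t\geq1$, and $I$ is a set of $L$
consecutive indices, then
$$\Big\|\frac1L\sum_{j\in I}\big(\EE[f|\cB_j]-\EE[f|\cA_j]\big)\Big\|_1
\leq\frac{6t\Lambda a}{L}\,.$$
\end{lemma}
\proof
We use Burkholder's inequality \cite{Bur}: if $1<p\leq2$, $(f_i)_{i=0}^n$ is a real
martingale and $|\e_i|\leq1$ are constants, then
$\|\sum_i\e_i(f_i-f_{i-1})\|_p\leq(p-1)^{-1}\|f_n\|_p$.

Replace $\cB_j$ by $\cB_{j+t}$ in the sum. This adds or removes at most $2t$ terms,
each of $L^1$-norm at most $a$. Split the new sum according to the residue of $j$
modulo $2t$, and let $\Sigma$ be one of the parts. Since
$$\cA_j\subseteq\cB_{j+t}\subseteq\cA_{j+2t}\subseteq\cB_{j+3t}\subseteq\dots,$$
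$\Sigma$ is the sum of every second difference of a martingale formed by
conditional expectations of $f$. Take $p=\Lambda/(\Lambda-1)$. Then
$\|f\|_p\leq a^{1-1/\Lambda}$, so the inequalities of H\"older and Burkholder give
$$\|\Sigma\|_1\leq M(\Omega)^{1/\Lambda}(\Lambda-1)\|f\|_p\leq3(\Lambda-1)a\,.$$
Hence the original sum has norm at most $2ta+6t(\Lambda-1)a\leq6t\Lambda a$. \qed

\subsection{Marked balls}
Balls may have automorphisms, so conditioning on them needs some care. Fix a
graphing $\cG$. A {\it configuration} consists of a base vertex $v$ and a list of
marks, which are vertices or vertex sets within a bounded distance of $v$. We
consider spaces $\Omega$ of configurations defined by a local, isomorphism invariant
condition. Such a space carries the finite measure
$$M(A)=\int_X|\{\omega\in A\,\mid\,\omega\mbox{ is based at }v\}|\,d\mu(v)\,.$$
By the Mass Transport Principle, we get the same measure if we regard one of the
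marked vertices as the base.

Suppose that $j$ is so large that $B_j(v)$ contains the marks and decides
membership in $\Omega$. Let $\cF^v_j$ be the finite $\sigma$-algebra on $\Omega$
generated by the isomorphism type of the marked ball $B_j(v)$, and let $\EE_j^v$ be
the conditional expectation onto it. The superscript names the coordinate used as
the base.

Let $\pi:\Omega'\to\Omega$ be a map that keeps the base and forgets some marks. Put
$\pi^*h=h\circ\pi$ and $\pi_*g(\omega)=\sum_{\pi(\omega')=\omega}g(\omega')$.

\begin{lemma}\label{marks}
Both $\pi^*$ and $\pi_*$ commute with $\EE_j^v$.
\end{lemma}
\proof
Write $P$ and $P'$ for $\EE^v_j$ on $L^2(\Omega)$ and $L^2(\Omega')$. The operators
$\pi^*$ and $\pi_*$ are adjoint. Both take functions of the type of the marked ball
to such functions. Thus $P'\pi^*P=\pi^*P$ and $P\pi_*P'=\pi_*P'$. The adjoint of
the second identity is $P'\pi^*P=P'\pi^*$. Therefore $\pi^*P=P'\pi^*$, and taking
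adjoints, $P\pi_*=\pi_*P'$. \qed

\section{Local covers}
In this section we construct the fractional version of the oracle. Fix $k\geq2$
and $0<\delta<1$, and set
$$D=\lceil1+10\delta^{-1}\log k\rceil\,,\qquad\Lambda=(D+2)\log d\,.$$
A ball of radius $D$ has at most $d^{D+1}$ vertices. We treat two cases in
parallel:
\begin{equation}\label{param}
\mbox{(a)}\quad K=k,\ \ L=\lceil12D\Lambda/\delta\rceil\,;\qquad\quad
\mbox{(b)}\quad K=d^{D+1},\ \ L=\lceil12\Lambda/\delta\rceil\,.
\end{equation}
In both cases let $R=2D+L$ and $I=\{D+1,\dots,D+L\}$. A {\it tile} in a graph is a
pair $(z,S)$, where $z$ is a vertex, $S\subseteq B_D(z)$ and $1\leq|S|\leq K$. The
set $S$ need not be connected and need not contain $z$. We denote by $\partial S$
the set of edges with exactly one endpoint in $S$.

\begin{definition}
A local cover $w$ assigns to each tile of each graph a weight $w(z,S)\in[0,1]$,
depending only on the isomorphism type of $(B_R(z),S)$, such that
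$$\sum_{(z,S):\,v\in S}w(z,S)\geq1$$
for every vertex $v$ of every graph. Its cost on a graphing $\cG$ is
$$\cost(w,\cG):=\frac12\int_X\sum_Sw(z,S)\,|\partial S|\,d\mu(z)\,.$$
\end{definition}

\begin{proposition}\label{cover}
In both cases of (\ref{param}), there is a local cover $w$ such that for every
graphing $\cG$
\begin{equation}\label{goal}
\cost(w,\cG)\leq\sep_k(\cG)+\delta d/2\,.
\end{equation}
\end{proposition}

We first find a cover satisfying (\ref{goal}) for one fixed graphing $\cG$. The
dependence on $\cG$ is removed in Subsection \ref{minimax}.

\subsection{Parts of small radius}
The following lemma is the standard ball growing argument, see \cite{Awe}.

\begin{lemma}\label{carve}
There is a Borel partition of $X$ into parts of size at most $k$, with a Borel
choice of a center $z$ in each part, such that the part lies in $B_D(z)$ and the
edges between different parts have measure $s\leq\sep_k(\cG)+\delta d/4$.
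\end{lemma}
\proof
Delete edges of measure at most $\sep_k(\cG)+\delta d/8$ to get components of size
at most $k$. In each component repeat the following step until no vertex is left.
Let $z$ be the least remaining vertex in a fixed Borel linear order of $X$. Let
$n_j$ be the number of edges spanned by the $j$-ball around $z$ in the remaining
graph. Take the first $j\geq1$ with $n_{j+1}\leq(1+\delta/4)n_j$, make this $j$-ball
a part with center $z$, and remove it.

If $j>1$, then $(1+\delta/4)^{j-1}\leq n_j\leq k^2$. As
$\log(1+\delta/4)\geq\delta/5$, we have $j\leq D$. The step cuts at most
$n_{j+1}-n_j\leq\delta n_j/4$ edges. So all the steps together cut a set of measure
at most $\delta e(\cG)/4\leq\delta d/8$. \qed

\vskip 0.1in
Let $\Omega$ be the space of pairs $(v,z)$ at distance at most $D$. Let $f(v,z)=1$
if $z$ is the center of the part of $v$, and $f(v,z)=0$ otherwise. For $j\in I$ put
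$f_j=\EE^v_jf$. Since $\sum_zf(v,z)=1$, Lemma \ref{marks} gives $\sum_zf_j(v,z)=1$
whenever the type of $B_j(v)$ has positive probability in $\cG$. For the other
types, define $f_j(v,z)$ as the indicator of $z=v$. Now
$$\bar f(v,z):=\frac1L\sum_{j\in I}f_j(v,z)$$
is defined in every graph, depends only on the type of $(B_{D+L}(v),z)$, and
satisfies $\sum_z\bar f(v,z)=1$. We extend $f$, $f_j$ and $\bar f$ by zero to the
pairs at distance more than $D$.

\subsection{The cover in case (a)}
On the space of tiles, let $g(z,S)$ be the indicator that $S$ is a part with center
$z$. Put
$$\bar g=\frac1L\sum_{j\in I}\EE^z_jg\,,\qquad
W(v)=\sum_{(z,S):\,v\in S}\bar g(z,S)\,,$$
where the conditional expectations are set to zero on the types of measure zero.
These functions are also defined in every graph, and $W(v)$ is determined by
$B_R(v)$. We obtain $w$ from $\bar g$ by adding $\max(0,1-W(z))$ to the weight of
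each tile $(z,\{z\})$. The weights stay in $[0,1]$ because
$\bar g(z,\{z\})\leq W(z)$. So $w$ is a local cover.

For $j\in I$, the function $|\partial S|$ is $\cF^z_j$-measurable. Hence the
contribution of $\bar g$ to the cost is $\frac12\int g(z,S)|\partial S|\,dM=s$.

It remains to estimate the added weights. We have
$f(v,z)=\sum_{S\ni v}g(z,S)$. In other words, $f$ is obtained by pulling $g$ back
to the triples $(z,S,v)$ with $v\in S$, and then summing over $S$. By Lemma
\ref{marks}, $\sum_{S\ni v}\EE_j^zg(z,S)=\EE^z_jf(v,z)$ almost everywhere. Thus for
almost every $v$,
$$W(v)-1=\sum_z\frac1L\sum_{j\in I}\big(\EE^z_jf-\EE^v_jf\big)(v,z)\,.$$
The filtrations $\{\cF_j^v\}$ and $\{\cF^z_j\}$ on $\Omega$ are $D$-interlaced.
Also, $\int f\,dM=1$ and $M(\Omega)\leq\exp(\Lambda)$. Lemma \ref{inter} yields
$\int|W-1|\,d\mu\leq6D\Lambda/L\leq\delta/2$. A singleton has at most $d$ boundary
edges, so $\cost(w,\cG)\leq s+\delta d/4$. This proves (\ref{goal}) for $\cG$.

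\subsection{The cover in case (b)}
Now we use the level sets of $\bar f$. Let $w(z,S)$ be the Lebesgue measure of the
set of those $t\in(0,1)$ for which $\{v\,\mid\,\bar f(v,z)>t\}=S$. It is determined
by $(B_R(z),S)$, and $\sum_{S\ni v}w(z,S)=\bar f(v,z)$. So $w$ is a local cover.

Let $\Omega'$ be the space of triples $(u,v,z)$, where $(u,v)$ is an ordered pair
of adjacent vertices and $z\in B_D(u)\cup B_D(v)$. The edge $uv$ is on the boundary
of the level set for a set of values $t$ of measure $|\bar f(u,z)-\bar f(v,z)|$.
Therefore
$$\cost(w,\cG)=\frac14\int_{\Omega'}|\bar f(u,z)-\bar f(v,z)|\,dM\,.$$
Define $F(u,v,z)=f(u,z)$ and $F'(u,v,z)=f(v,z)$. An edge between different parts
has two orientations and involves two centers, so $\|F-F'\|_1=4s$.

Let $\cB_j$ be the $\sigma$-algebra generated by the type of the graph induced on
$B_j(u)\cup B_j(v)$, with $u,v,z$ marked. Then
$\cF^u_j\subseteq\cB_j\subseteq\cF^u_{j+1}$. For $j\in I$ we have
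$\EE_j^uF=f_j(u,z)$. Indeed, this is Lemma \ref{marks} on the $\cF^u_j$-measurable
set where $z\in B_D(u)$, and both sides vanish outside this set. Moreover,
$\int F\,dM\leq d$ and $M(\Omega')\leq2d^{D+2}\leq d\exp(\Lambda)$. By Lemma
\ref{inter} with $t=1$,
$$\Big\|\bar f(u,z)-\frac1L\sum_{j\in I}\EE[F|\cB_j]\Big\|_1
\leq\frac{6\Lambda d}{L}\leq\frac{\delta d}2\,.$$
By symmetry the same holds for $\bar f(v,z)$ and $F'$, with the same $\cB_j$.
Conditional expectations are contractions of $L^1$, hence
$\cost(w,\cG)\leq\frac14(4s+\delta d)$. Again (\ref{goal}) holds for $\cG$.

\subsection{One cover for all graphings}\label{minimax}
We can now complete the proof of Proposition \ref{cover}. There are finitely many
types $(B_R(z),S)$, so the local covers form a compact convex set in a finite
dimensional space. On this set $A_{\cG}(w)=\cost(w,\cG)-\sep_k(\cG)$ is an affine
function.

Take graphings $\cG_1,\dots,\cG_n$ and a probability vector $\lambda$. Then
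$\sum_i\lambda_iA_{\cG_i}=A_{\cG}$, where $\cG$ is the disjoint union of the
$\cG_i$ with weights $\lambda_i$. By the minimax theorem and the previous
subsections,
$$\min_w\max_iA_{\cG_i}(w)=\max_\lambda\min_w\sum_i\lambda_iA_{\cG_i}(w)
\leq\delta d/2\,.$$
So the closed sets $\{w\,\mid\,A_{\cG}(w)\leq\delta d/2\}$ have the finite
intersection property. By compactness they have a common point. \qed

\section{The proof of Theorem \ref{oracle}}
Let $w$ be the cover of Proposition \ref{cover}. We give each tile of positive
weight an independent exponential clock of rate $w(z,S)$. Each vertex $v$ chooses
the tile that rings first among the tiles $(z,S)$ with $v\in S$. We keep an edge if
and only if its endpoints choose the same tile. Every remaining component lies in a
tile, so it has at most $K$ vertices.

The clocks can be produced from vertex labels. Each vertex splits its label into a
uniform rank and a sequence of exponential variables of rate one, all independent.
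The ranks order $B_D(z)$, and thereby the tiles $(z,S)$. The $i$-th of these tiles
takes the $i$-th variable of $z$ and divides it by $w(z,S)$. If a vertex $v$ sees
two equal ranks in $B_{2D}(v)$, or a tie between the clocks of its tiles, then it
chooses nothing and loses all its edges. This has probability zero.

The choice of $v$ is determined by the labelled ball $B_{R+D}(v)$, and the
component of $v$ lies in $B_{2D}(v)$. So we have defined a $(5D+L,K)$-oracle. Since
$D=O(\delta^{-1}\log k)$ and $\Lambda=O(D\log d)$, the two cases of (\ref{param})
give oracles for the two kinds of admissible pairs, provided that $C$ is large
enough.

Let us estimate the loss. For an edge $uv$, let $a$ be the total weight of the
tiles containing both endpoints, and let $2x$ be the total weight of those
containing exactly one. The covering conditions at $u$ and $v$ add up to
$2a+2x\geq2$. The edge is kept if and only if the first tile to ring among those
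meeting $\{u,v\}$ contains both vertices. Thus it is deleted with probability
$$\frac{2x}{a+2x}\leq\frac{2x}{1+x}=\varphi(x)\,.$$
Regard $x$ as a function on the edges of $\cG$. The Mass Transport Principle gives
$\int x\,d\mu_E=\cost(w,\cG)$. The function $\varphi$ is concave, increasing and
$2$-Lipschitz on $[0,\infty)$. We may assume $e(\cG)>0$, and then by Jensen's
inequality and (\ref{goal}),
$$\bar s(\cG)\leq e(\cG)\,\varphi\Big(\frac{\cost(w,\cG)}{e(\cG)}\Big)
\leq\Phi_k(\cG)+\delta d\,.\quad\qed$$

\section{Equipartitions}

\subsection{Running an oracle on a graphing}
Fix an $(r,K)$-oracle. Let $c_{\alpha,T}$ be the probability that the remaining
component of the root of the $r$-ball $\alpha$ is isomorphic to $T$. Put
$\bar c_T(\cG)=\sum_\alpha p(\cG,\alpha)c_{\alpha,T}$.

\begin{lemma}\label{run}
Every graphing satisfies $\sep_K(\cG)\leq\bar s(\cG)$. If $\gamma>0$ and $\cG$ is
$n_0$-large, where $n_0$ is large enough in terms of $d,r,K,\gamma$, then we can
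delete edges of measure at most $\bar s(\cG)+\gamma$ so that the remaining graphing
$\cG'$ has components of size at most $K$ and
$\sum_T|c^{\cG'}_T-\bar c_T(\cG)|\leq\gamma/2$.
\end{lemma}
\proof
Borel graphs of bounded degree have proper Borel colorings with finitely many
colors \cite{KST}. So there is a finite Borel coloring of $X$ in which distinct
vertices within distance $2r$ have different colors. Give each color an independent
uniform label, label the vertices by their colors, and run the oracle. We get a
random Borel subgraphing $\cG'$ with components of size at most $K$. On each
$r$-ball the labels are independent. By Fubini's theorem, the deleted edges have
expected measure $\bar s(\cG)$, and $\EE c_T^{\cG'}=\bar c_T(\cG)$. The first claim
follows.

If $\cG$ is $n_0$-large, refine the coloring so that each class has measure at most
$1/n_0$. The deleted measure divided by $d$, and each of the numbers $c_T^{\cG'}$,
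has the form $\int Y_v\,d\mu(v)$, where $Y_v\in[0,1]$ is a function of the labelled
ball $B_r(v)$. The variables $Y_u$ and $Y_v$ are independent unless the two balls
share a color. Let $N=d^{r+1}$. For fixed $v$, the color classes meeting $B_r(v)$
have total measure at most $N/n_0$, and their $r$-neighborhood has measure at most
$N^2/n_0$. So each of our integrals has variance at most $N^2/n_0$. Their number is
bounded in terms of $K$. If $n_0$ is large, then by Chebyshev's inequality some
labelling satisfies all the requirements. \qed

\subsection{The proofs of Theorem \ref{equi} and Theorem \ref{main}}
We may assume that $r$ and $K$ are the smallest integers allowed by (a) or (b),
since $\rho_r$ is nondecreasing in $r$. Take the oracle of Theorem \ref{oracle}. As
$0\leq s_\alpha\leq d/2$ and $\sum_Tc_{\alpha,T}=1$, we have
$$|\bar s(\cG)-\bar s(\cH)|\leq\rho d/2\,,\qquad
\sum_T|\bar c_T(\cG)-\bar c_T(\cH)|\leq2\rho\,.$$
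In particular $\bar s(\cG)\leq b$ and $\bar s(\cH)\leq b$. Theorem \ref{equi}
follows by applying Lemma \ref{run} to both graphings.

In case (a), the first part of Theorem \ref{equi} reads
$$\sep_k(\cH)\leq\Phi_k(\cG)+\delta d+\rho_r(\cG,\cH)\,d/2\,.$$
Apply this to the pairs $(\cG,G_n)$ and $(G_n,\cG)$, let $n\to\infty$ and then let
$\delta\to0$. This gives the first two inequalities of Theorem \ref{main}. For
weakly equivalent graphings $\rho_r=0$, which gives the third. \qed

\subsection{The proof of Theorem \ref{edit}}
Let $\cG'$ and $\cH'$ be given by Theorem \ref{equi} in case (b), with
$\gamma=\delta/2$. We match their components as in \cite{Elek}. For each $T$,
choose in both $\cG'$ and $\cH'$ a union of components isomorphic to $T$, of
measure $\min(c_T^{\cG'},c_T^{\cH'})$. Map the first union onto the second by a
measure preserving graph isomorphism. For finite graphs this is possible because
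they have the same number of vertices. In the atomless case, identify the
components with $T$ in a Borel way, and use that atomless standard measure spaces
of equal mass are isomorphic.

Extend the map to a measure preserving bijection. On each side, the unmatched
components have measure $\frac12\sum_T|c_T^{\cG'}-c_T^{\cH'}|\leq\rho+\gamma/2$.
Hence the edge sets of $\cG'$ and $\cH'$ differ in measure at most
$d(\rho+\gamma/2)$. Restoring the deleted edges, we get
$$d_{strong}(\cG,\cH)\leq2(b+\gamma)+d(\rho+\gamma/2)
\leq2\Phi_k(\cG)+3\delta d+2d\rho\,.\quad\qed$$

\section{Graphings of walks}
The examples for Theorem \ref{sharp} are built from walks on $m$ vertices in a
directed graph of large girth. If the directed graph has period $m$, then it is
enough to delete a $1/m$-fraction of the edges. If it mixes well, then almost a
$2/(m+1)$-fraction is needed. Local statistics do not distinguish the two cases.

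\subsection{The construction}
Fix $m\geq2$. Let the free group $\FF_q$ with free generators
$\sigma_1,\dots,\sigma_q$ act from the right on $(X,\mu)$, preserving the measure.
The {\it girth} of the action is the least length of a nontrivial reduced word
having a fixed point. This is the girth of the Schreier graph. We call the action
{\it $\theta$-mixing} if for all Borel functions $h,h':X\to[0,1]$
$$\Big|\frac1q\sum_{i=1}^q\int h(x)h'(x\sigma_i)\,d\mu(x)
-\int h\,d\mu\int h'\,d\mu\Big|\leq\theta\,.$$
By passing to level sets, it is enough to check this for indicator functions.

Let $X_j=X\times[q]^{j-1}$ with the product probability measure. We view
$(x;i_1,\dots,i_{j-1})$ as the walk
$x,\,x\sigma_{i_1},\,x\sigma_{i_1}\sigma_{i_2},\dots$ on $j$ vertices, with letters
$i_1,\dots,i_{j-1}$. For $P\in X_{j+1}$, let $P^-\in X_j$ be $P$ without its last
vertex, and let $P^+\in X_j$ be $P$ without its first vertex. Since $\mu$ is
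invariant, a subwalk in a fixed position of a random walk is a random element of
the corresponding $X_j$, and it is independent of the letters outside it.

Suppose that the girth is at least $3$. Define $\cW(X)$ to have the vertex set
$X_m$ and the edges $\{P^-,P^+\}$, $P\in X_{m+1}$. This is a simple $2q$-regular
graphing. Its edge measure is $q$ times the probability measure of $X_{m+1}$.

The same definition gives a countable graph $\cW(\FF_q)$. For each $x\in X$, the
map $(\sigma;\mathbf i)\mapsto(x\sigma;\mathbf i)$ is a local isomorphism from
$\cW(\FF_q)$ to $\cW(X)$. If the girth exceeds $2n+1$, it identifies the $n$-balls
around $(1;\mathbf i)$ and $(x;\mathbf i)$. So all actions of girth greater than
$2n+1$ give the same statistics of $n$-balls.

\begin{lemma}\label{planted}
Let $\FF_q$ act on $X\times\ZZ_m$ by $(x,t)\sigma_i=(x\sigma_i,t+1)$, and let
$k=mq^{m-1}$. Then $\sep_k(\cW(X\times\ZZ_m))\leq q/m$.
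\end{lemma}
\proof
A walk on $m$ vertices visits $X\times\{0\}$ exactly once. Group the walks by the
vertex of this visit. Each group has $mq^{m-1}$ elements. The walks $P^-$ and $P^+$
are in the same group unless $P$ starts in $X\times\{0\}$, which has probability
$1/m$. \qed

\subsection{Closing a walk into a cycle}
Let $P=(v_0,\dots,v_m)$ be a random element of $X_{m+1}$. Let $P_{j,i}\in X_j$ be
its subwalk on $j$ vertices starting at $v_i$. For a Borel map $f$ from $X_j$ to a
finite set $A$, let $\law(f)$ be the distribution of
$$\big(f(P_{j,0}),\dots,f(P_{j,m+1-j})\big)\in A^{m+2-j}\,.$$
A {\it cyclic $\e$-model} of $f$ is a family of $A$-valued random variables
$(Y_i)_{i\in\ZZ_{m+1}}$ such that any $m+2-j$ cyclically consecutive ones have
joint distribution within $\e$ of $\law(f)$ in total variation.

The next lemma is the main step of the lower bound. It allows us to argue as if the
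Schreier graph had many cycles of length $m+1$. The proof adapts the weak
regularity lemma of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{cyclic}
For each $1\leq j\leq m$, finite set $A$ and $\e>0$ there is $\theta>0$, not
depending on $q$, such that for any $\theta$-mixing action every Borel map
$f:X_j\to A$ has a cyclic $\e$-model.
\end{lemma}
\proof
We use induction on $j$, for all $A$ and $\e$ at once. Let $j=1$ and let
$h_0,\dots,h_m:X\to[0,1]$. The sequence $v_0,\dots,v_m$ is a stationary Markov
chain. Apply the mixing condition to $h_0$ and
$\EE[h_1(v_1)\cdots h_m(v_m)\,|\,v_1]$, and iterate. We get
$$\Big|\EE\prod_{i=0}^mh_i(v_i)-\prod_{i=0}^m\int h_i\,d\mu\Big|\leq m\theta\,.$$
So independent copies of $f(v_0)$ form a cyclic $\e$-model if
$m\theta|A|^{m+1}\leq\e$.

Assume the lemma for some $j<m$, and let $f:X_{j+1}\to A$. Put
$\gamma=\e/(2m|A|^m)$.

\vskip 0.1in\noindent
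{\bf Step 1.} Let $Q$ be a random element of $X_{j+1}$. For a Borel map $g$ from
$X_j$ to a finite set $B$, define
$$\kappa_a(b,b')=\PP\big[f(Q)=a\,\big|\,g(Q^-)=b,\ g(Q^+)=b'\big]\,.$$
If the condition has probability zero, let $(\kappa_a(b,b'))_{a\in A}$ be any
probability vector. Write $\kappa_a(Q)=\kappa_a(g(Q^-),g(Q^+))$. We claim that
there is $g$ with $|B|\leq4^{1/\gamma^2}$ such that
\begin{equation}\label{reg}
\Big|\EE\big[\big(1_{f(Q)=a}-\kappa_a(Q)\big)\,h(Q^-)\,h'(Q^+)\big]\Big|\leq\gamma
\end{equation}
for all $a\in A$ and all Borel functions $h,h':X_j\to[0,1]$.

Start with a constant $g$. If (\ref{reg}) fails, then it fails for some indicator
functions $h,h'$, and we replace $g$ by $(g,h,h')$. The product $h(Q^-)h'(Q^+)$ is
measurable with respect to the new conditioning. By the Cauchy--Schwarz inequality,
the conditional expectation $\kappa_a(Q)$ moves by more than $\gamma$ in $L^2$. So
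$\sum_a\EE[\kappa_a(Q)^2]$ grows by more than $\gamma^2$. This sum is at most $1$,
hence the process stops within $1/\gamma^2$ steps. The claim follows.

\vskip 0.1in\noindent
{\bf Step 2.} For any $a_0,\dots,a_{m-j}\in A$ we have
\begin{equation}\label{count}
\Big|\EE\prod_{i=0}^{m-j}1_{f(P_{j+1,i})=a_i}
-\EE\prod_{i=0}^{m-j}\kappa_{a_i}\big(g(P_{j,i}),g(P_{j,i+1})\big)\Big|
\leq m\gamma\,.
\end{equation}
To see this, exchange the factors one at a time. When we exchange the $i$-th
factor, put $Q=P_{j+1,i}$. The factors of smaller index depend only on $Q^-$ and on
the letters before $Q$. The factors of larger index depend only on $Q^+$ and on the
letters after $Q$. These two sets of letters are independent of each other and of
$Q$. Averaging over them turns the other factors into a product $h(Q^-)h'(Q^+)$
with $0\leq h,h'\leq1$. By (\ref{reg}), the exchange changes the expectation by at
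most $\gamma$. There are at most $m$ exchanges, so (\ref{count}) holds.

\vskip 0.1in\noindent
{\bf Step 3.} The size of $B$ is bounded in terms of $m$, $|A|$ and $\e$. By
induction, if $\theta$ is small enough in terms of these parameters, then $g$ has a
cyclic $\e/2$-model $(Z_i)_{i\in\ZZ_{m+1}}$. Given $(Z_i)$, choose the variables
$Y_i$ independently, with $Y_i=a$ having probability $\kappa_a(Z_i,Z_{i+1})$.

Any $m+1-j$ consecutive $Y_i$ are generated from $m+2-j$ consecutive $Z_i$. If
these $Z_i$ had exactly the distribution $\law(g)$, then by (\ref{count}) the
distribution of the $Y_i$ would be within $m\gamma|A|^m=\e/2$ of $\law(f)$. A
Markov kernel does not increase the total variation distance. Hence $(Y_i)$ is a
cyclic $\e$-model of $f$. \qed

\subsection{The lower bound}
The count on a cycle in the next proof has been used for sampling schemes on
strings, see Kille et al.\ \cite{Kille}. In that setting the cycles are present in
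the de Bruijn graph. Here Lemma \ref{cyclic} replaces them.

\begin{proposition}\label{lower}
Let $m\geq2$, $\eta>0$, and let $q$ be large enough in terms of $m$ and $\eta$. If
$K\geq1$ and $X$ is a $q^{-1/2}$-mixing action of $\FF_q$ of girth greater than
$Km$, then
$$\sep_K(\cW(X))\geq\Big(\frac2{m+1}-\eta\Big)q\,.$$
\end{proposition}
\proof
Let $Z\subseteq X_{m+1}$ be a Borel set of edges whose deletion leaves components
of size at most $K$. The union of the walks belonging to one component is a
connected subgraph of the Schreier graph, with at most $Km$ vertices. So it is a
tree. Choose a root in the tree of each component in a Borel way. Our walks never
backtrack, so each $Q\in X_m$ is a path in the tree of its component. Let
$f(Q)\in[m]$ be the position in $Q$ of its unique vertex nearest to the root.

Suppose that $P=(v_0,\dots,v_m)\notin Z$. Then $P^-$ and $P^+$ have the same rooted
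tree, and $P$ is a path in it. Let $v_i$ be the vertex of $P$ nearest to the root.
If $0<i<m$, then $f(P^+)=f(P^-)-1$. If $i=m$, then $v_m$ is the parent of
$v_{m-1}$ in the tree of $P^-$. Given $P^-$, at most one of the $q$ values of the
last letter has this property. In the same way, given $P^+$, the case $i=0$ occurs
for at most one value of the first letter. Therefore
\begin{equation}\label{tree}
\PP[f(P^+)\neq f(P^-)-1]\leq\PP[P\in Z]+2/q\,.
\end{equation}

If $q$ is large, then Lemma \ref{cyclic}, with $j=m$ and $A=[m]$, gives a cyclic
$\eta/2$-model $(Y_i)$ of $f$. Thus each pair $(Y_i,Y_{i+1})$ has distribution
within $\eta/2$ of that of $(f(P^-),f(P^+))$. The equation $Y_{i+1}=Y_i-1$ always
fails for at least two indices $i\in\ZZ_{m+1}$. Otherwise it would hold $m$ times in
a row, and we would get $m+1$ different elements of $[m]$. Taking expectations,
$$2\leq(m+1)\big(\PP[f(P^+)\neq f(P^-)-1]+\eta/2\big)\,.$$
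For $q\geq4/\eta$, this and (\ref{tree}) give $\PP[P\in Z]\geq2/(m+1)-\eta$. \qed

\begin{lemma}\label{exist}
For each $q\geq2$, the group $\FF_q$ has a free $q^{-1/2}$-mixing action, and it
has $q^{-1/2}$-mixing actions of arbitrarily large girth on finite sets with the
uniform measure.
\end{lemma}
\proof
For the first claim take the free part of the Bernoulli shift $[0,1]^{\FF_q}$. Its
representation on the functions of mean zero is a multiple of the regular
representation $\lambda$, and $\|\sum_i\lambda(\sigma_i)\|=2\sqrt{q-1}$ by
\cite{AO}. A function with values in $[0,1]$ has variance at most $1/4$. So the
action is $q^{-1/2}$-mixing.

For the second claim let the $\sigma_i$ be independent uniform permutations of
$[n]$. For fixed $U,V\subseteq[n]$, the numbers $|U\sigma_i\cap V|$ are independent
and hypergeometric. By Hoeffding's comparison with sampling with replacement
\cite{Hoe}, each of them has centered moment generating function at most
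$\exp(t^2n/8)$. Hence
$$\PP\Big[\,\Big|\frac1{qn}\sum_i|U\sigma_i\cap V|-\frac{|U||V|}{n^2}\Big|
>q^{-1/2}\Big]\leq2\exp(-2n)\,.$$
There are $4^n$ pairs $U,V$, so the action is $q^{-1/2}$-mixing with probability
tending to $1$. For fixed $\ell$, the numbers of cycles of lengths $1,\dots,\ell$ in
the Schreier graph converge jointly to independent Poisson variables \cite{DJPP}.
So the probability that the girth exceeds $\ell$ has a positive limit. For large
$n$, some action has both properties. \qed

\subsection{The proof of Theorem \ref{sharp}}
(1) Note that $\varphi(1/m)=2/(m+1)$. Choose $q$ by Proposition \ref{lower} and put
$k=mq^{m-1}$. Let $X$ be the free action of Lemma \ref{exist}, and set
$$\cG=\cW(X\times\ZZ_m)\,,\qquad\cH=\cW(X)\,.$$
Both actions are free, so these graphings are weakly equivalent. Lemma
\ref{planted} and Proposition \ref{lower} give the required bounds for them.

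Given $n$, take a finite action $X'$ of girth greater than $2n+1$. The action on
$X'\times\ZZ_m$ has at least the same girth. Let $K$ be the maximum of $2n+1$ and
the number of vertices of $\cW(X'\times\ZZ_m)$. Take a finite $q^{-1/2}$-mixing
action $X''$ of girth greater than $Km$. Let $G_n$ be a disjoint union of copies of
$\cW(X'\times\ZZ_m)$ and let $H_n$ be a disjoint union of copies of $\cW(X'')$,
such that $|V(G_n)|=|V(H_n)|\geq n$. They have the same statistics of $n$-balls as
$\cG$. Also, $\sep_k(G_n)\leq q/m$ and $\sep_n(H_n)\geq\sep_K(H_n)\geq yq$.

Identify $V(G_n)$ with $V(H_n)$ by any bijection. The common edges form a subgraph
of $G_n$, whose components have size at most $K$. So the edges of $H_n$ outside
$G_n$ have measure at least $yq$. The two graphs have equally many edges, hence
$d_{strong}(G_n,H_n)\geq2yq$.

\vskip 0.1in\noindent
(2) We replace the vertices of the graphings $\cG$ and $\cH$ of (1) by copies of a
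finite graph $J$. To build $J$, take $2q$ disjoint cycles of length $4q-1$, and
call one vertex of each cycle a terminal. Join each pair of cycles by two edges,
using every non-terminal vertex exactly once.

Two of the cycles and the two edges between them form a $2$-edge-connected graph.
Suppose that $U\subseteq V(J)$ contains $t$ terminals. Pairing terminals inside $U$
with terminals outside $U$, we see that $|\partial U|\geq2\min(t,2q-t)$. Now let the
deletion of $\ell$ edges split $J$ into components $U_1,U_2,\dots$ containing
$t_1\geq t_2\geq\dots$ terminals. Since $t_i\leq q$ for $i\geq2$,
\begin{equation}\label{gadget}
\ell\geq\frac12\sum_i|\partial U_i|\geq\sum_{i\geq2}t_i\,.
\end{equation}

At a vertex $Q$ of $\cW(X)$, number the edges $P$ with $P^-=Q$ by their last
letter, and those with $P^+=Q$ by $q$ plus their first letter. Replace $Q$ by a copy
of $J$ and attach the $i$-th edge to the $i$-th terminal. After normalizing the
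measure, $\cG$ and $\cH$ become $3$-regular graphings $\cG^J$ and $\cH^J$. They are
weakly equivalent, because the identifications with the balls of $\cW(\FF_q)$
respect the numbering. Put $N=|V(J)|$. Clearly $\sep_{kN}(\cG^J)\leq q/(mN)$.

Let the deletion of a Borel edge set $Z$ split $\cH^J$ into components of size at
most $K$. In each copy of $J$ select, in a Borel way, a component of $J\setminus Z$
with the largest number of terminals. Delete from $\cH$ the edges that belong to
$Z$, and the edges attached to a terminal outside the selected components. By
(\ref{gadget}), the deleted set has measure at most $N\mu_E(Z)$ in $\cH$. If two
vertices of $\cH$ are still connected, then so are their selected components in
$\cH^J\setminus Z$. Hence the remaining components of $\cH$ have size at most $K$.
We conclude that $\sep_K(\cH^J)\geq yq/N$ for all $K$.

Thus $\sep_K(\cH^J)\geq my\,\sep_{kN}(\cG^J)$. If we apply (1) with a large $m$ and
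with $1/m^2$ in place of $\eta$, then $my\geq2-\eta$ and $q/(mN)<\eta$. Finally,
$\sep_{kN}(\cG^J)>0$ by Theorem \ref{main}, since $\sep_{kN}(\cH^J)>0$.

\vskip 0.1in\noindent
(3) By Erd\H os and Sachs \cite{ES}, for each $\ell\geq3$ there is a $3$-regular
graph of girth at least $\ell$ on at most $2^{\ell+1}$ vertices. Let $G$ consist of
copies of such a graph for $\ell=2r+2$, and let $H$ consist of copies of such a
graph for $\ell=k+1$. Choose the numbers of copies so that $|V(G)|=|V(H)|$. All
$r$-balls in $G$ and $H$ are the same tree, and $\sep_k(G)=0$. A common subgraph of
$G$ and $H$ has components of size at most $k$ and no cycle of length at most $k$.
So it is a forest, and $d_{strong}(G,H)\geq2(\frac32-1)=1$. \qed

\begin{thebibliography}{99}

\bibitem{AO} C. A. Akemann and P. A. Ostrand, Computing norms in group
$C^*$-algebras, {\it Amer. J. Math.} {\bf 98} (1976).

\bibitem{Awe} B. Awerbuch, Complexity of network synchronization, {\it J. ACM}
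{\bf 32} (1985).

\bibitem{BGHKRS} M. Bavarian, B. Ghazi, E. Haramaty, P. Kamath, R. L. Rivest and
M. Sudan, Optimality of correlated sampling strategies, {\it Theory Comput.}
{\bf 16} (2020).

\bibitem{BSS} I. Benjamini, O. Schramm and A. Shapira, Every minor-closed property
of sparse graphs is testable, arXiv:0801.2797.

\bibitem{Bur} D. L. Burkholder, Boundary value problems and sharp inequalities for
martingale transforms, {\it Ann. Probab.} {\bf 12} (1984).

\bibitem{DJPP} I. Dumitriu, T. Johnson, S. Pal and E. Paquette, Functional limit
theorems for random regular graphs, {\it Probab. Theory Related Fields} {\bf 156}
(2013).

\bibitem{Elek} G. Elek, Finite graphs and amenability, arXiv:1204.0449.

\bibitem{ES} P. Erd\H os and H. Sachs, Regul\"are Graphen gegebener Taillenweite
mit minimaler Knotenzahl, {\it Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg
Math.-Natur. Reihe} {\bf 12} (1963).

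\bibitem{FK} A. Frieze and R. Kannan, Quick approximation to matrices and
applications, {\it Combinatorica} {\bf 19} (1999).

\bibitem{GLLMW} A. Gupta, E. Lee, J. Li, P. Manurangsi and M. W{\l}odarczyk, Losing
treewidth by separating subsets, arXiv:1804.01366.

\bibitem{HKNO} A. Hassidim, J. A. Kelner, H. N. Nguyen and K. Onak, Local graph
partitions for approximation and testing, {\it Proc. 50th FOCS} (2009).

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random
variables, {\it J. Amer. Statist. Assoc.} {\bf 58} (1963).

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, Borel chromatic numbers,
{\it Adv. Math.} {\bf 141} (1999).

\bibitem{Kille} B. Kille, R. Groot Koerkamp, D. McAdams, A. Liu and T. J. Treangen,
A near-tight lower bound on the density of forward sampling schemes,
{\it Bioinformatics} {\bf 41} (2025), btae736.

\bibitem{KT} J. Kleinberg and \'E. Tardos, Approximation algorithms for
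classification problems with pairwise relationships: metric labeling and Markov
random fields, {\it J. ACM} {\bf 49} (2002).

\bibitem{KSS} A. Kumar, C. Seshadhri and A. Stolman, Random walks and forbidden
minors III: poly$(d/\e)$-time partition oracles for minor-free graph classes,
arXiv:2102.00556.

\bibitem{Lov1} L. Lov\'asz, {\it Large networks and graph limits}, AMS Colloquium
Publications {\bf 60} (2012).

\bibitem{Lov2} L. Lov\'asz, Hyperfinite graphings and combinatorial optimization,
arXiv:1709.03179.

\bibitem{NS} I. Newman and C. Sohler, Every property of hyperfinite graphs is
testable, {\it SIAM J. Comput.} {\bf 42} (2013).

\bibitem{Schramm} O. Schramm, Hyperfinite graph limits, arXiv:0711.3808.

\end{thebibliography}

\end{document}
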